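\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\h}{\mathfrak h}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
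\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Generalized Killing Spinors on Homogeneous Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all generalized Killing spinors, invariant or not, on all homogeneous spheres of dimension $n\neq3,7$. They are the Killing spinors of the round metrics and the known invariant solutions on Berger spheres. We also classify them on the round $S^7$. The two excluded dimensions are true exceptions: we construct solutions with non-constant eigenvalues on every squashed $7$-sphere, and in infinitely many homotopy classes on the round $S^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-zero spinor field $\psi$ on a Riemannian spin manifold is a \emph{generalized Killing spinor} if
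\begin{equation}\label{gks}
\nabla_X\psi=\tfrac12\,W(X)\cdot\psi
\end{equation}
for a field $W$ of symmetric endomorphisms, whose eigenvalues we call the eigenvalues of $\psi$. A parallel spinor restricts to such a spinor on any hypersurface, with $W$ the shape operator \cite{BGM}, and every real analytic solution arises in this way \cite{AMM}. In dimensions $6$ and $7$ the solutions are the half-flat $\SU(3)$-structures and the cocalibrated $\mathrm G_2$-structures inducing the given metric. Since $W$ is one of the unknowns, the problem is non-linear, and the set of solutions is known for very few metrics.

The round spheres were studied by Moroianu and Semmelmann. They showed that every solution on $S^2$, $S^4$, $S^5$ and $S^8$ is a Killing spinor, obtained a partial result on $S^{8k}$, and classified the solutions with at most two eigenvalues \cite{MSa,MSb}. Besides Killing spinors, the latter comprise a family on $S^3$ and the canonical spinors of the $3$-Sasakian structures on $S^7$, found by Agricola and Friedrich \cite{AF}. In \cite{MSc} they identified the solutions on $S^3$ with Lagrangian graphs in the nearly K\"ahler $S^3\times S^3$; see \cite{Ueno} for a recent extension. To our knowledge, the classification has remained open for $n=3,6,7$ and all $n\geq9$, and no further solutions on the round $S^3$ have been found.

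Agricola, Hofmann and Lawn \cite{AHL} determined the \emph{invariant} spinors for the nine homogeneous realizations of the sphere. Among them they found a pair $\psi_\pm$ of generalized Killing spinors on each Berger sphere, and solutions with four eigenvalues on $\Sp(2)/\Sp(1)$. (Artacho \cite{Art} later obtained any larger number of eigenvalues on other homogeneous spaces.) They left open which invariant spinors on the higher-dimensional quaternionic spheres satisfy \eqref{gks}. Here we settle this question and remove the invariance assumption altogether. Our main results are the following.

\begin{theorem*}
Let $\psi$ be a generalized Killing spinor for a homogeneous metric $g$ on $S^n$, $n\geq2$.
\begin{enumerate}
\item If $g$ is round and $n\neq3,7$, then $\psi$ is a Killing spinor.
\item If $g$ is round and $n=7$, then $\psi$ is a Killing spinor or a constant multiple of the canonical spinor of a $3$-Sasakian structure.
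\item If $g$ is not round and $n\neq3,7$, then $g$ is a Berger metric on $S^{2m+1}$ and $\psi$ is $\SU(m+1)$-invariant. The solutions are the linear combinations of $\psi_+$ and $\psi_-$ if $m$ is odd, and the multiples of $\psi_+$ or of $\psi_-$ if $m$ is even.
\end{enumerate}
In particular the eigenvalues of $\psi$ are constant if $n\neq3,7$. This fails in both remaining dimensions:
\begin{enumerate}
\setcounter{enumi}{3}
\item Every non-round $\Sp(2)\Sp(1)$-invariant metric on $S^7$ has a generalized Killing spinor with non-constant eigenvalues.
\item For every large integer $N$, the round $S^3$ has a generalized Killing spinor with non-constant eigenvalues which, in a left-invariant frame, is a map $S^3\to S^3$ of degree $-N^2$.
\end{enumerate}
\end{theorem*}

\begin{table}[h!]
\centering
\caption{Generalized Killing Spinors on Homogeneous Spheres}
\begin{tabular}{|l||l|l|}
\hline
Metric & Solutions & Reference\\
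\hline
round, $n\neq3,7$ & Killing & Theorems \ref{roundhigh}, \ref{round6}; \cite{MSa,MSb}\\
round, $n=7$ & Killing or canonical & Theorem \ref{round7}\\
non-round Berger, $n\neq3,7$ & $\SU(m+1)$-invariant & Theorem \ref{berger}\\
other $\Sp(q+1)$-invariant, $n\geq11$ & none & Theorem \ref{quat}\\
non-round $\Spin(9)$-invariant, $n=15$ & none & Theorem \ref{oct}\\
squashed, $n=7$ & inhomogeneous ones exist & Theorem \ref{squashed}\\
round, $n=3$ & infinitely many homotopy classes & Theorem \ref{three}\\
\hline
\end{tabular}
\end{table}

We do not obtain a complete list of solutions on $S^3$ or on the non-round $7$-spheres. Parts (4) and (5) show that such a list cannot consist of homogeneous solutions only.

In Section 2 we attach to a solution, at each point, a Ricci-flat algebraic curvature tensor in one dimension higher, to which the Berger--Simons theory applies. Section 3 treats the round metrics and Section 4 the other homogeneous metrics. Section 5 proves (4) by an explicit formula, and Section 6 proves (5) by a gluing construction.

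\section{Preliminaries}

\subsection{Conventions}
Spinors are complex unless stated otherwise, and $XY+YX=-2\la X,Y\ra$. A complex Clifford module is a sum of irreducible real ones, and the components of a solution of \eqref{gks} are solutions for the same $W$. Hence statements about $W$ may be proved for real spinors. Solutions have constant length.

The metric is extended complex bilinearly. We identify $x\wedge y$ with the endomorphism $z\mapsto\la x,z\ra y-\la y,z\ra x$ and with the Clifford element $\frac12(xy-yx)$. A $2$-form is \emph{decomposable} if it has rank at most $2$, or equivalently if its exterior square vanishes. The curvature operator $\cR$ is normalized to be the identity on the unit sphere. For an operator $K$ on $2$-forms we put $K(a,b,c,d)=\la K(a\wedge b),c\wedge d\ra$. Finally, $\sigma_2(W)=\frac12((\tr W)^2-\tr W^2)$.

\subsection{Homogeneous Metrics on Spheres}
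Up to scaling and isometry, a non-round homogeneous metric on a sphere is obtained from the unit round metric by changing it along the fibres of a Hopf fibration \cite{MoSa,Ziller}. Write $T=\cV\oplus\cH$ for the splitting of a tangent space into vertical and horizontal parts. There are three families:
\begin{itemize}
\item[(C)] $S^{2m+1}=\U(m+1)/\U(m)$, with vertical lengths multiplied by $t_1=t$ (the \emph{Berger metrics});
\item[(H)] $S^{4q+3}=\Sp(q+1)/\Sp(q)$, with the three Reeb fields given lengths $t_1,t_2,t_3$;
\item[(O)] $S^{15}=\Spin(9)/\Spin(7)$, with vertical lengths multiplied by $t_1=\dots=t_7=t$.
\end{itemize}
Put $s_p=1-t_p^2$ and $s=1-t^2$. A metric (H) for which two of the $s_p$ vanish is a Berger metric.

There are an orthonormal basis $e_p$ of $\cV$ and anticommuting orthogonal complex structures $J_p$ on $\cH$ such that the Nomizu map of the Levi-Civita connection (cf.\ \cite{AHL}) satisfies, for $X\in\cH$,
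\[
\Lambda(X)=-\sum_pt_p\,e_p\wedge J_pX,\qquad \Lambda(e_p)|_{\cH}=(c_p-t_p)J_p,\qquad [e_p,X]=c_pJ_pX.
\]
Here $c_p=1/t_p$ for (C) and (H), and $c_p=1/(2t)$ for (O). For (C) and (O) we have $\Lambda(e_p)|_\cV=0$. For (H) we have $J_1J_2=J_3$ and $\Lambda(e_1)|_\cV=\frac{t_2^2+t_3^2-t_1^2}{t_1t_2t_3}e_2\wedge e_3$, and cyclically.

\begin{lemma}
For $X,Y\in\cH$ and $p\neq l$,
\begin{align}
\cR(X\wedge Y)&=X\wedge Y+\sum_ps_p\big(J_pX\wedge J_pY+2\la J_pX,Y\ra J_p\big)+2\sum_{p<l}b_{pl}\la J_pJ_lX,Y\ra\,e_p\wedge e_l,\label{RHH}\\
\cR(e_p\wedge X)&=t_p^2\,e_p\wedge X+\sum_{l\neq p}b_{pl}\,e_l\wedge J_pJ_lX,\label{RVH}\\
\cR(e_p\wedge e_l)&=\kappa_{pl}\,e_p\wedge e_l+2b_{pl}J_pJ_l,\label{RVV}
\end{align}
where the $\kappa_{pl}$ are sectional curvatures of the fibre. In case \textup{(H)}, $b_{12}=b_{21}=b_3:=(s_3-s_1s_2)/(t_1t_2)$, and cyclically. In case \textup{(O)}, $b_{pl}=s$, $\kappa_{pl}=t^{-2}$, and the $\Lambda^2\cH$-part of \eqref{RHH} is $(4-3t^2)X\wedge Y$.
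\end{lemma}

\begin{proof}
An element of the isotropy group acts as $1$ on $\cV$ and $-1$ on $\cH$, so components with an odd number of horizontal entries vanish. By O'Neill's formula, the purely horizontal part is the curvature of the base minus $\sum t_p^2(J_pX\wedge J_pY+2\la J_pX,Y\ra J_p)$. Comparison with the round metric gives the stated expressions, since the base does not depend on the $t_p$ and has constant curvature $4$ in case (O). Expanding $\cR(e_p\wedge X)=\Lambda([e_p,X])-[\Lambda(e_p),\Lambda(X)]$ gives \eqref{RVH}. The Bianchi identity then gives $\cR(e_p,e_l,X,Y)=2b_{pl}\la J_pJ_lX,Y\ra$. Finally, the fibres are totally geodesic.
\end{proof}

In case (C) we write $\xi=e_1$ and $J=J_1$, with $J\xi=0$. For all $x,y\in T$ we then have
\begin{equation}\label{RC}
\cR(x\wedge y)=t^2x\wedge y+s\big(x_\cH\wedge y_\cH+Jx\wedge Jy+2\la Jx,y\ra J\big).
\end{equation}
In case (H), for $u=\sum u_pe_p$, equation \eqref{RVH} reads
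\begin{equation}\label{RH}
\cR(u\wedge X)=\Big(\sum_pt_p^2u_pe_p\Big)\wedge X+\sum_pb_p\,(e_p\times u)\wedge J_pX.
\end{equation}
If $b_2=b_3=0$, then $s_2=s_1s_3$ and $s_3=s_1s_2$. Since $s_1<1$, this shows
\begin{equation}\label{bzero}
b_2=b_3=0\quad\Longrightarrow\quad s_2=s_3=0\quad\text{or}\quad s_1=-1,\ s_2+s_3=0.
\end{equation}
In particular, all three $b_p$ vanish only for the round metric.

\subsection{The Curvature Tensor of a Generalized Killing Spinor}\label{formal}
Let $\psi$ solve \eqref{gks} on any spin $n$-manifold. Put
\[
G(X\wedge Y)=\cR(X\wedge Y)-WX\wedge WY,\qquad C(X\wedge Y)=(\nabla_XW)Y-(\nabla_YW)X.
\]
Differentiating \eqref{gks} gives the well-known integrability condition
\begin{equation}\label{int}
\big(G(\sigma)+C(\sigma)\big)\cdot\psi=0,\qquad\sigma\in\Lambda^2T.
\end{equation}
Fix a point and let $V=T\oplus\R\nu$, where $\nu$ is a formal unit normal. The even Clifford algebra of $V$ acts on spinors, with $\nu X$ acting as $X$. Thus \eqref{int} says that a $2$-form on $V$ annihilates $\psi$. This reformulation is used by Forster and Lawn \cite{FL} to bound the number of solutions for a fixed $W$. We complete these $2$-forms to a curvature tensor, which replaces the curvature of the ambient space of \cite{AMM} and requires no analyticity.

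\begin{lemma}\label{K}
There is a Ricci-flat algebraic curvature operator $K$ on $\Lambda^2V$ whose values annihilate $\psi$ and which agrees with $G$ as a $4$-tensor on $T$. Moreover $\tr G=0$, that is, $\sigma_2(W)=\tr\cR$.
\end{lemma}

\begin{proof}
For $\sigma\in\Lambda^2T$ and $X\in T$ set
\[
K(\sigma)=G(\sigma)+\nu\wedge C(\sigma),\qquad K(\nu\wedge X)=C^*(X)-\nu\wedge\Ric_G(X).
\]
Then $K$ is symmetric. It satisfies the Bianchi identity because $G$ does and because the cyclic sum of $\la C(X\wedge Y),Z\ra$ vanishes, $W$ being symmetric. Hence $\sum_av_a\cdot K(v_a\wedge x)=-\Ric_K(x)$ in the Clifford algebra, for $x\in V$ and an orthonormal basis $v_a$ of $V$.

By construction $\Ric_K(X)=\rho\nu$ for some $\rho\in\R$. Multiplying the last identity by $\nu$ and using \eqref{int} gives $-K(\nu\wedge X)\cdot\psi=\rho\psi$. Since real $2$-forms are skew-Hermitian, $\rho=0$. So all values of $K$ annihilate $\psi$, and the identity with $x=\nu$ gives $\Ric_K(\nu)=0$. Finally $\Ric_K(\nu,\nu)=-2\tr G$.
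\end{proof}

Let $\h\subseteq\mathfrak{so}(V)$ be the Lie algebra generated by the values of $K$. It annihilates $\psi$, and $K$ vanishes on $\h^\perp$. Write $V=V_0\oplus V_1\oplus\dots\oplus V_k$, where $\h$ acts trivially on $V_0$ and the other summands are non-trivial and irreducible.

\begin{lemma}\label{simons}
We have $K=K_1+\dots+K_k$, with $K_a$ a non-zero Ricci-flat curvature operator on $V_a$. In particular $\dim V_a\geq4$ for $a\geq1$. If $a\geq 1$ and $\dim V_a\geq9$, then $V_a$ has an orthogonal complex structure commuting with $\h$.
\end{lemma}

\begin{proof}
The operator $K$ vanishes on $V_0\wedge V$ and on $V_a\wedge V_b$ for $a\neq b$, so the decomposition follows from the Bianchi identity. Ricci-flat curvature tensors vanish in dimension at most $3$.

The values of $K_a$ generate a connected irreducible, hence compact, subgroup $H_a\subseteq\SO(V_a)$. By Simons' theorem on holonomy systems \cite{Simons}, either $H_a$ is transitive on the unit sphere or $K_a$ is the curvature of an irreducible symmetric space. The latter is never Ricci-flat. For $\dim V_a\geq9$, the transitive groups not contained in a unitary group are $\SO(V_a)$, $\Sp(d)\Sp(1)$ and $\Spin(9)$. The first is excluded because a non-zero real decomposable $2$-form acts invertibly on spinors. The others are excluded because a Ricci-flat curvature tensor with values in $\mathfrak{sp}(d)\oplus\mathfrak{sp}(1)$ has values in $\mathfrak{sp}(d)$, and one with values in $\mathfrak{spin}(9)$ is zero \cite{Alek,Salamon}.
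\end{proof}

Two consequences will be used repeatedly. First, call an orthogonal $\h$-invariant decomposition $V=V'\oplus V''$ with $2\leq\dim V'\leq\dim V''$ a \emph{splitting}, and put $T'=V'\cap T$, $T''=V''\cap T$. Then $T'\neq0$, $\dim T''\geq\frac{n-1}2$, $\dim T'+\dim T''\geq n-1$, and
\begin{equation}\label{split}
\cR(x\wedge y)=Wx\wedge Wy\qquad(x\in T',\ y\in T'').
\end{equation}
Second, suppose that $I$ is an orthogonal complex structure on $V$, or on some $V_a$, commuting with $\h$. If $L\subseteq T^\C$ lies in the $i$-eigenspace of $I$, then $\Lambda^2L$ is orthogonal to $\h$, so
\begin{equation}\label{kahler}
\cR(z\wedge z')=Wz\wedge Wz'\qquad(z,z'\in L).
\end{equation}
If moreover $\dim L\geq3$ and $\cR=t^2\Id$ on $\Lambda^2L$ with $t>0$, then $Wz$ lies in every plane of $L$ containing $z$. Hence $W$ is scalar on $L$, and $W|_L=\pm t\Id$.

\section{Round Spheres}

In this section $\cR=\Id$. Part (1) of the main theorem is known for $n=2,4,5,8$ \cite{MSa,MSb}, and we treat the other dimensions in turn.

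\subsection{$S^n$, $n\geq9$}
\begin{theorem}\label{roundhigh}
Every generalized Killing spinor on a connected open subset of the round $S^n$, $n\geq9$, is a Killing spinor.
\end{theorem}

\begin{proof}
We show that $W=\pm\Id$ at each point. Suppose first that there is a splitting, and let $0\neq x\in T'$. By \eqref{split}, $Wx\in\Span\{x,y\}$ for every non-zero $y\in T''$, so $Wx=\lambda x$ with $\lambda\neq0$. As $W$ is symmetric, \eqref{split} gives $W=\lambda^{-1}\Id$ on $T''$. In particular $\lambda$ is independent of $x$. Now $T''$ has codimension at most one in $V''$, on which $K$ is Ricci-flat, so the trace of $G$ over $\Lambda^2T''$ vanishes. Thus $\lambda^2=1$, and $W=\lambda\Id$ on a subspace of codimension at most one. The equation $\tr G=0$ forces any remaining eigenvalue to be $\lambda$ too.

If there is no splitting, then $k=1$ and $\dim V_0\leq1$, so $V_1$ has a complex structure $I$ by Lemma \ref{simons}. Choose an $I$-invariant subspace $E\subseteq V_1\cap T$ of codimension two in $V_1$. By \eqref{kahler} applied to $E^{1,0}$, we have $W=\lambda\Id$ on $E$ with $\lambda=\pm1$. Hence $G$ vanishes on $\Lambda^2E$. For an orthonormal basis $x_i$ of $E$, consider the symmetric form
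\[
S(y,y')=\sum_iK(x_i,y,x_i,y')
\]
on $E^\perp\subseteq V$. It is trace-free because $K$ is Ricci-flat, its kernel contains $V_0$, and it is $I$-invariant on the plane $V_1\cap E^\perp$. So $S=0$. On $T\cap E^\perp$ we have $S=(\dim E)(\Id-\lambda W)$, and therefore $W=\lambda\Id$.
\end{proof}

\subsection{$S^6$}
\begin{theorem}\label{round6}
Every generalized Killing spinor on the round $S^6$ is a Killing spinor.
\end{theorem}

\begin{proof}
Take $\psi$ real of unit length, and let $j$ denote Clifford multiplication by the volume form. The real spinor module is the orthogonal sum $\R\psi\oplus\R j\psi\oplus T\cdot\psi$, and $\omega(X,Y)=\la XY\psi,j\psi\ra$ is, up to sign, the fundamental form of the $\SU(3)$-structure defined by $\psi$. Pairing \eqref{int} with $j\psi$ gives $\omega(WX,WY)=\omega(X,Y)$, so $\det W=1$.

Consequently the positive eigenspaces of $W$ form a subbundle of $TS^6$. This bundle has no proper non-zero subbundles, because its Euler class is non-zero. So $W$ is definite. If $\lambda_a$ are its eigenvalues, the fifteen positive numbers $\lambda_a\lambda_b$, $a<b$, have product $1$, and they have sum $15$ by Lemma \ref{K}. By the inequality of arithmetic and geometric means they all equal $1$, so $W=\pm\Id$.
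\end{proof}

\subsection{$S^7$}
\begin{theorem}\label{round7}
A generalized Killing spinor on the round $S^7$ is a Killing spinor or a constant multiple of the canonical spinor of a $3$-Sasakian structure.
\end{theorem}

\begin{proof}
Take $\psi$ real of unit length, with $\mathrm G_2$-form $\varphi(X,Y,Z)=\la XYZ\psi,\psi\ra$. Let $v_a$ be an orthonormal eigenbasis of $W$ at a point. Pairing \eqref{int} with $v_c\psi$ gives
$\la C(v_a\wedge v_b),v_c\ra=(1-\lambda_a\lambda_b)\varphi_{abc}$.
The cyclic sum of the left side vanishes, so
\[
(\lambda_a\lambda_b+\lambda_b\lambda_c+\lambda_c\lambda_a-3)\,\varphi_{abc}=0.
\]
The bracket vanishes exactly when $(\lambda_a+i\sqrt3)(\lambda_b+i\sqrt3)(\lambda_c+i\sqrt3)$ is real. Hence the Cayley transform
\[
U=(W+i\sqrt3)(W-i\sqrt3)^{-1}
\]
preserves the complexification of $\varphi$. From $(X\lrcorner\varphi)\wedge(Y\lrcorner\varphi)\wedge\varphi=\pm6\la X,Y\ra\mathrm{vol}$ we obtain $(\det U)\,U^2=\Id$. So $U$, and with it $W$, has at most two eigenvalues at each point.

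By \cite[Thm.~4.10]{MSb}, a real solution on $S^7$ with this property is either Killing, or the canonical spinor of a $3$-Sasakian structure whose Reeb fields span an eigenspace of $W$. In the second case $W$ determines $\psi$ up to sign, which gives the statement for complex spinors as well.
\end{proof}

\section{Classical and Exceptional Spheres}

Throughout this section $g$ is a non-round metric of type (C), (H) or (O), and $\psi$ is a generalized Killing spinor. We keep the notation of Section \ref{formal}.

\subsection{Reduction to the K\"ahler Case}
\begin{proposition}\label{reduction}
If $n\geq9$, then at each point $V$ has an orthogonal complex structure $I$ commuting with $\h$.
\end{proposition}

\begin{proof}
Suppose there is a splitting. Let $x=u+X\in T'$ and $y=v+Y\in T''$, with $u,v\in\cV$ and $X,Y\in\cH$. By \eqref{split}, $\cR(x\wedge y)$ is decomposable, and so is its projection $\beta$ to $\Lambda^2\cH$.

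In case (O), $\beta-(4-3t^2)X\wedge Y$ has rank $8$ unless $u\wedge v=0$, by \eqref{RVV}. So $u\wedge v=0$ for all $x,y$. As $\dim(T'+T'')\geq14$, one of $T',T''$ lies in $\cH$, and the other then contains a unit vertical vector, which we may take as $e_1$. But $\cR(e_1\wedge X)$ has rank $14$ for $X\neq0$, by \eqref{RVH}. So there is no splitting in case (O).

In cases (C) and (H) we have
\[
\beta=X\wedge Y+\sum_ps_pJ_pX\wedge J_pY+\sum_pa_pJ_p
\]
for some $a_p\in\R$. Let $[X]$ be the span of $X$ and the $J_pX$. Its orthogonal complement in $\cH$ has dimension at least $4$, and restricting $\beta$ to it shows that all $a_p$ vanish. Since some $s_p\neq0$, decomposability now forces $[X]=[Y]$ whenever $X,Y\neq0$. Also $T''\not\subseteq\cV$, as $\dim T''\geq4$. If $T'\not\subseteq\cV$, it follows that $T'+T''$ lies in a space $\cV\oplus[X]$ of dimension at most $7<n-1$, which is impossible. So $T'\subseteq\cV$.

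In case (H), choose $0\neq Y\in T''\cap\cH$. For $0\neq u\in T'$, equation \eqref{RH} shows that each $b_p\,e_p\times u$ is a multiple of $\sum t_l^2u_le_l$. Taking the inner product with $u$ gives $b_p\,e_p\times u=0$. Since some $b_p\neq0$, the space $T'$ is a line, as it is in case (C).

We have shown that every splitting has $\dim V'=2$. Hence $k=1$ and $\dim V_0\leq2$. If $\dim V_1\geq9$, Lemma \ref{simons} gives a complex structure on $V_1$, which extends to $V$ because $\dim V$ is even.

It remains to exclude $n=9$, $\dim V_1=8$. This is case (C), and $\xi\in V_0$ by the above. So $W\xi\wedge WY=t^2\xi\wedge Y$ for all $Y\in\cH$, whence $W|_\cH=\mu\Id$ for some $\mu$. By \eqref{RC}, $G$ has the eigenvalues $a$, $a+2s$, $a+10s$ on $\Lambda^2\cH$, with multiplicities $12,15,1$, where $a=t^2-\mu^2$. From $\tr G=0$ we get $a=-10s/7$. Thus $G$ has rank $28$ and $\h=\mathfrak{so}(V_1)$, which cannot annihilate $\psi$.
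\end{proof}

Given such an $I$, let $L$ be the intersection of its $i$-eigenspace with $T^\C$. It is isotropic of dimension $\frac{n-1}2$, and by \eqref{kahler}
\begin{equation}\label{dec}
\cR(z\wedge z')\text{ is decomposable for all }z,z'\in L.
\end{equation}

\subsection{Hermitian Spheres, $S^{2m+1}=\U(m+1)/\U(m)$}
Let $\cH^\pm\subset\cH^\C$ be the $\pm i$-eigenspaces of $J$, and put
\[
W_t=t\Id|_\cH+\frac{m+1-mt^2}{t}\Id|_\cV.
\]
We recall from \cite[\S3.3]{AHL} that the spinors annihilated by $\mathfrak{su}(m)$ are spanned at each point by two $\SU(m+1)$-invariant spinors $\psi_\pm$ with $\cH^\pm\cdot\psi_\pm=0$. They solve \eqref{gks} with $W_+=W_t$ and $W_-=(-1)^{m+1}W_t$.

\begin{lemma}\label{key}
Let $m\geq2$, and let $I$ be an orthogonal complex structure on $V$ commuting with $\h$. Suppose that $I=J$ and $W=\pm t\Id$ on a $J$-invariant subspace $E\subset\cH$ of dimension $2m-2$. Then $I=J$ on $\cH$ and $W=\pm W_t$.
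\end{lemma}

\begin{proof}
Below, $W$ enters only through $G$, so we may assume $W|_E=t\Id$. Let $F=T\cap E^\perp$. The plane $F\cap IF$ contains a horizontal unit vector $f_2$. Put $f_1=-If_2$ and $e=-Jf_2$. Then $f_1=ce+d\xi$ with $c^2+d^2=1$, and $\zeta=c\xi-de$ satisfies $I\zeta=\pm\nu$.

For an orthonormal basis $x_i$ of $E$, define the $I$-invariant symmetric form
\[
S(y,y')=\frac1{2m-2}\sum_iK(x_i,y,x_i,y')
\]
on $F\oplus\R\nu$. By \eqref{RC}, on $F$ it equals $t^2\Id+s\pi_\cH-tW$, where $\pi_\cH$ is the horizontal projection. We compute it in a second way. The Bianchi identity gives
\[
K(x,Ix,y,Iy')=K(x,y,x,y')+K(Ix,y,Ix,y'),
\]
and \eqref{RC} gives $G(x,Jx,y,y'')=2s\la Jy,y''\ra$ for unit $x\in E$ and $y,y''\in F$. Hence $S(y,y')=s\la Jy,Iy'\ra$ for $y\in F$ and $y'\in\Span\{f_1,f_2\}$. That is,
\[
S(f_1,f_1)=S(f_2,f_2)=sc,\qquad S(\zeta,f_1)=-sd,\qquad S(f_1,f_2)=S(\zeta,f_2)=0.
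\]
Moreover $\sum_jG(x_i,x_j,x_i,x_j)=2ms$, so Ricci-flatness gives $\tr S=-2ms$. Since $S(\nu,\nu)=S(\zeta,\zeta)$, we get $S(\zeta,\zeta)=-s(m+c)$.

Therefore $W=t\Id+\frac stU$, where $U$ vanishes on $E$ and has the matrix
\[
\begin{pmatrix}c^2-c&d(1-c)&0\\ d(1-c)&d^2+m+c&0\\0&0&1-c\end{pmatrix}
\]
in the basis $f_1,\zeta,f_2$. We find $\tr U=m+2-c$ and $\sigma_2(U)=m(1-c)^2$. Since $\tr\cR=m(2m+1)t^2+2m(m+1)s$, Lemma \ref{K} gives
\[
0=\sigma_2(W)-\tr\cR=\frac{ms}{t^2}\,(1-c)\big(t^2(1+c)+1-c\big).
\]
The last factor is positive, so $c=1$. This proves both claims.
\end{proof}

\begin{theorem}\label{berger}
Let $t\neq1$, and $m=2$ or $m\geq4$. The generalized Killing spinors on the Berger sphere $S^{2m+1}$ are the non-zero linear combinations of $\psi_\pm$ if $m$ is odd, and the non-zero multiples of $\psi_+$ or of $\psi_-$ if $m$ is even.
\end{theorem}

\begin{proof}
We first show that $W=\pm W_t$ at each point.

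\emph{The case $m\geq4$.} Take $I$ and $L$ from Proposition \ref{reduction}. If $z,z'\in L$ have horizontal parts $Z,Z'$, then
\[
Z\wedge Z'+sJZ\wedge JZ'+2s\la JZ,Z'\ra J
\]
is decomposable by \eqref{dec}. As $J$ has rank at least $8$, we get $\la JZ,Z'\ra=0$, and then $Z\wedge Z'\wedge JZ\wedge JZ'=0$. In terms of components in $\cH^\pm$, this says that $Z^+\wedge Z'^+=0$ or $Z^-\wedge Z'^-=0$. Taking $z,z'$ generic, we see that one of the projections $L\to\cH^\pm$ has rank at most one. Replacing $I$ by $-I$ if necessary, it is the projection to $\cH^-$. Its kernel is isotropic, so it lies in $\cH^+$. Choose a subspace $L'$ of this kernel of dimension $m-1\geq3$. Since $\cR=t^2\Id$ on $\Lambda^2\cH^+$, we have $W=\pm t\Id$ on $L'$. Lemma \ref{key} now applies with $E^\C=L'\oplus\overline{L'}$.

\emph{The case $m=2$.} Every non-zero half-spinor of $V\cong\R^6$ is pure. So $\psi$ determines, smoothly in the base point, a complex structure $I$ commuting with $\h$, for which $L=\{z\in T^\C:z\cdot\psi=0\}$. We claim that the open set $O$ where $L\not\subseteq\cH^\C$ is empty.

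At a point of $O$, choose a basis $z,\ \xi+Z$ of $L$ with $z,Z\in\cH^\C$. Then
\[
\cR(z\wedge(\xi+Z))=t^2z\wedge\xi+\beta,\qquad\beta=z\wedge Z+s\big(Jz\wedge JZ+2\la Jz,Z\ra J\big),
\]
and \eqref{dec} gives $z\wedge\beta=0$. Contracting with $z$ yields $3s\la Jz,Z\ra\,z\wedge Jz=0$. If $z\wedge Jz\neq0$, then $Z$ is orthogonal to the maximal isotropic subspace $\Span\{z,Jz\}$ of $\cH^\C$, and so lies in it. This contradicts $\la Z,Z\ra=-1$. Hence $z\in\cH^\epsilon$ for a locally constant sign $\epsilon$.

Let $E^\C=\Span\{z,\bar z\}$ and $\chi=\psi_{-\epsilon}$. The kernels of $z$ and $\bar z$ on spinors are orthogonal, so $\la\psi,\chi\ra=0$ near our point. Differentiating gives
\[
\la\psi,Y\cdot\chi\ra=0\quad\text{for all }Y\text{ in the image of }W-W_{-\epsilon}.
\]
Write $Y=az+\bar a\bar z+Y'$ with $Y'\perp E$. Then $\bar z\cdot\chi=0$ and $Y'\cdot\chi\in\ker\bar z$, so $\la\psi,az\cdot\chi\ra=0$. The kernel of $z$ has the orthogonal basis $\psi_\epsilon$, $z\cdot\chi$, and $\psi$ is not a multiple of $\psi_\epsilon$ on $O$. Thus $a=0$. It follows that $W=W_{-\epsilon}=\pm t\Id$ on $E$. Lemma \ref{key}, applied to $\epsilon I$, gives $L=\cH^\epsilon$, a contradiction.

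So $L\subseteq\cH^\C$ everywhere. This means that $I$ preserves $\cH$ and $\xi\cdot\psi=\pm i\psi$. Differentiating, and using $\nabla_X\xi=-tJX$, gives $(WX)_\cH=\pm tIJX$ for all $X\in T$. As $W$ is symmetric, it preserves $\cH$, and $IJ$ is a symmetric involution of $\cH$ commuting with $J$. Lemma \ref{key} applies to one of $\pm I$ and any $J$-invariant plane in an eigenspace of $IJ$.

\emph{Determination of $\psi$.} By continuity $W=\pm W_t$ with a fixed sign. Then $G=2s\Id$ on $\mathfrak{su}(m)$, and $C$ vanishes on $\mathfrak{su}(m)$ because it is $\U(m)$-equivariant. By \eqref{int}, $\psi=a_+\psi_++a_-\psi_-$ for some functions $a_\pm$, and \eqref{gks} becomes
\[
\sum_\pm\Big(da_\pm(X)\,\psi_\pm+\tfrac12a_\pm(W_\pm-W)(X)\cdot\psi_\pm\Big)=0.
\]
For horizontal $X$, the component orthogonal to $\psi_+$ and $\psi_-$ shows that $a_\pm=0$ unless $W=W_\pm$. What remains is $da_\pm=0$.
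\end{proof}

\subsection{Quaternionic Spheres, $S^{4q+3}=\Sp(q+1)/\Sp(q)$}
The isotropic subspaces $L\subset T^\C$ of dimension $\frac{n-1}2$ satisfying \eqref{dec} form a projective variety. It is preserved by the complexification of a maximal torus of the isotropy group. By Borel's fixed point theorem, if this variety is non-empty then it contains a torus-invariant subspace. So for non-existence it suffices to exclude such subspaces.

\begin{theorem}\label{quat}
For $q\geq2$, a metric of type \textup{(H)} which is not a Berger metric has no generalized Killing spinor, even locally.
\end{theorem}

\begin{proof}
At least two of the $s_p$ are non-zero. Let $\cH=\cH_1\oplus\dots\oplus\cH_q$ be the decomposition into quaternionic lines defined by the torus, and let $L$ be torus-invariant and satisfy \eqref{dec}. No two of $\cV,\cH_1,\dots,\cH_q$ have a common weight. Hence $L=L_0\oplus L_1\oplus\dots\oplus L_q$, where $L_0\subset\cV^\C$ is an isotropic line and the $L_a\subset\cH_a^\C$ are isotropic planes. Put
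\[
\mu_0=1+s_1+s_2+s_3,\qquad\mu_1=1+s_1-s_2-s_3\quad\text{(and cyclically)},
\]
so that $\mu_2+\mu_3=2t_1^2>0$, and cyclically.

An isotropic plane in dimension four is self-dual or anti-self-dual. So either $L_a$ is invariant under the $J_p$, or $\Lambda^2L_a$ is spanned by $\sum n_pJ_p|_{\cH_a}$ with $\sum n_p^2=0$. In the second case we may assume $n_2,n_3\neq0$. By \eqref{RHH},
\[
\cR(J_1|_{\cH_a})=\mu_1J_1|_{\cH_a}+4s_1J_1+4b_1\,e_2\wedge e_3,
\]
and cyclically. Thus $\cR(\sum n_pJ_p|_{\cH_a})$ is block diagonal, and its block $4\sum n_ps_pJ_p$ on any other quaternionic line is non-zero. By \eqref{dec} its blocks on $\cV$ and $\cH_a$ vanish, so
\[
b_2=b_3=0,\qquad\mu_2+4s_2=\mu_3+4s_3=0.
\]
Now \eqref{bzero} gives $s_2+s_3=0$, hence $\mu_2+\mu_3=0$, a contradiction.

So $L_1$ and $L_2$ are invariant under the $J_p$, and $\cR$ acts on $L_1\otimes L_2$ as $\Id+\sum s_pJ_p\otimes J_p$. Identify $L_1\otimes L_2$ with the $2\times2$ matrices $a_0+\sum a_pJ_p$, in such a way that $J_p\otimes J_p$ is conjugation by $J_p$. Then $\cR=\operatorname{diag}(\mu_0,\dots,\mu_3)$, and the decomposable elements form the cone $a_0^2+\dots+a_3^2=0$. Since $\cR$ preserves this cone, $\mu_0^2=\dots=\mu_3^2$. Hence $t_1=t_2=t_3=t$ and $4-3t^2=\pm t^2$. As $t\neq1$, we get $t^2=2$ and $b_p=-1$.

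After rotating the $e_p$ and $J_p$ simultaneously, $L_0$ is spanned by $u=e_2+ie_3$. For $z\in L_1$, equation \eqref{RH} gives
\[
\cR(u\wedge z)=u\wedge(2+iJ_1)z-e_1\wedge(iJ_2-J_3)z.
\]
On $L_1$ the map $2+iJ_1$ is invertible and $iJ_2-J_3$ has rank one. So this form has rank $4$ for generic $z$, contradicting \eqref{dec}.
\end{proof}

\subsection{$S^{15}=\Spin(9)/\Spin(7)$}
\begin{theorem}\label{oct}
A non-round metric of type \textup{(O)} has no generalized Killing spinor, even locally.
\end{theorem}

\begin{proof}
The vector and spin representations of $\Spin(7)$ have no common weight. Hence a torus-invariant isotropic subspace $L$ of dimension $7$ meets $\cV^\C$ in dimension $3$. Take independent $u,v\in L\cap\cV^\C$. By \eqref{RVV} and the faithfulness of the spin representation, $\cR(u\wedge v)$ is the sum of a non-zero form on $\cV^\C$ and a non-zero form on $\cH^\C$. This contradicts \eqref{dec}.
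\end{proof}

Non-round homogeneous metrics exist only in odd dimensions, and in dimension $5$ they are Berger metrics. So part (3) of the main theorem is proved.

\section{Inhomogeneous Solutions, Part I: Squashed $7$-Spheres}

Consider the metric (H) on $S^7$ with $t_1=t_2=t_3=t$. By \cite[\S\S4.2--4.3]{AHL}, it has an $\Sp(2)\Sp(1)$-invariant real unit spinor $\psi_0$, which solves \eqref{gks}. Its endomorphism and its $3$-form $\varphi(X,Y,Z)=\la XYZ\psi_0,\psi_0\ra$ are
\[
W_0=(2t-t^{-1})\Id|_\cV-3t\Id|_\cH,\qquad\varphi=-e_1\wedge e_2\wedge e_3+\sum_pe_p\wedge J_p.
\]
Let $u$ be the pull-back of a first eigenfunction of the base $S^4(\frac12)$, with maximum $1$.

\begin{theorem}\label{squashed}
Let $\kappa=-4t/(1+t^2)$ and $\Psi=(\kappa u+\operatorname{grad}u)\cdot\psi_0$. Then $\psi=\Psi/|\Psi|$ is a generalized Killing spinor. For $t\neq1$ its endomorphism has non-constant trace.
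\end{theorem}

\begin{proof}
Put $a=\kappa u$, $v=\operatorname{grad}u$ and $B=\nabla v$. Then $|v|^2=4(1-u^2)$, so $|\Psi|^2=a^2+|v|^2>0$. For horizontal $X,Y$,
\[
\la BX,Y\ra=-4u\la X,Y\ra,\qquad Be_p=-tJ_pv.
\]
Every real unit spinor in dimension $7$ satisfies \eqref{gks} for a unique endomorphism $W$, and we must show that $W$ is symmetric. From
$\nabla_X\Psi=\big(\kappa\la v,X\ra+BX+\frac12(a+v)W_0X\big)\cdot\psi_0$
we obtain, with $D=B+aW_0$,
\begin{align*}
\tfrac12|\Psi|^2\la WX,Y\ra&=\la\nabla_X\Psi,Y\cdot\Psi\ra\\
&=\tfrac12(a^2-|v|^2)\la W_0X,Y\ra+a\la BX,Y\ra-(\kappa+3t)\la v,X\ra\la v,Y\ra+\varphi(v,Y,DX).
\end{align*}
Only the last term needs attention, and only where $v\neq0$. There $T$ is the orthogonal sum of $\R v$ and the three planes $\Span\{e_p,J_pv\}$. The symmetric map $D$ preserves this decomposition, and $v\lrcorner\varphi=-\sum e_p\wedge J_pv$. So the last term is symmetric exactly when $D$ is trace-free on each plane. That trace is $-4u-a(t+t^{-1})=0$.

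The same formula gives $\tr W=2t+5/t$ where $u=1$, and $\tr W=3/t+8t/(1+t^2)$ where $u=0$. The difference is $2(1-t^2)^2/(t(1+t^2))$.
\end{proof}

The theorem applies in particular to the second Einstein metric, $t^2=\frac15$. For cocalibrated structures of cohomogeneity one whose metric is not prescribed, see \cite{Alonso}.

\section{Inhomogeneous Solutions, Part II: The Round $3$-Sphere}

We take a rapidly twisting spinor on each side of a Clifford torus, and join the two by an explicit periodic solution on $\R^3$. Symmetries remove the kernel of the linearized problem. This general strategy is familiar from gluing constructions for minimal surfaces, such as \cite{Kap}.

\subsection{The Equation}
View $S^3\subset\HH$ as a group, and identify its tangent spaces with $\Imm\HH=\R^3$ by left translation. In this section $(e_1,e_2,e_3)=(\qi,\qj,\qk)$. By \cite[\S3]{MSc}, unit spinors correspond to maps $f\colon S^3\to S^3$, and they satisfy \eqref{gks} with the possibly non-symmetric endomorphism $W(x)=x+2\,df(gx)f^{-1}$ at the point $g$.

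For a positive integer $N$ put $\varepsilon=1/(\sqrt2N)$. Let $S_N$ be the sphere rescaled to radius $1/\varepsilon$, with the orthonormal frame $X_a=\varepsilon\,ge_a$. The value $\varepsilon=0$ refers to $\R^3$ with $X_a=\partial_a$. Define
\[
M_fe_a=(X_af)f^{-1},\qquad Q_f=(\tr M_f)\Id-M_f,\qquad w(f)=\sum_ae_a\times M_fe_a.
\]
We have to solve $w(f)=0$. The Maurer--Cartan equation reads $X_1(M_fe_2)-X_2(M_fe_1)=2M_fe_1\times M_fe_2+2\varepsilon M_fe_3$, and cyclically. It gives
\begin{equation}\label{div}
\Div w(f)=2\sigma_2(M_f)+2\varepsilon\tr M_f.
\end{equation}
The right side involves only first derivatives of $f$, and by approximation \eqref{div} holds weakly for $f\in C^1$. For a vector field $Z$, regarded as a map to $\Imm\HH$, the variation $e^{\lambda Z}f$ changes $M_fe_a$ at the rate $X_aZ+2Z\times M_fe_a$. Hence the linearization of $w$ is
\begin{equation}\label{lin}
P_fZ=\curl Z+2(Q_f+\varepsilon)Z.
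\end{equation}

\subsection{Two Euclidean Models}
A \emph{helix} is a map $f(x)=e^{\kappa\la n,x\ra n}c$ on $\R^3$, with $\kappa>0$, $c\in S^3$ and $n$ a unit vector. It has $M_f=\kappa\,n\otimes n$, so $w(f)=0$. The second model interpolates between two helices. Put
\[
\gamma=e^{-\qj\pi/4},\qquad\Psi_+=e^{-x_2/2}e^{\qi x_1},\qquad\Psi_-=e^{x_2/2}\gamma e^{\qi x_3},\qquad\Psi=\Psi_++\Psi_-,\qquad\vartheta=x_1-x_3.
\]
Then $\gamma\qi=\qk\gamma$ and
\begin{equation}\label{cross}
\Psi_+\overline{\Psi}_-=\tfrac1{\sqrt2}\big((1+\qj)\cos\vartheta+(\qi+\qk)\sin\vartheta\big),\qquad|\Psi|^2=2\cosh x_2+\sqrt2\cos\vartheta>0.
\end{equation}
We call $f_*=\Psi/|\Psi|$ the \emph{wall}.

\begin{lemma}
The wall satisfies $w(f_*)=0$.
\end{lemma}

\begin{proof}
Let $D=\sum e_a\partial_a$. Then $|\Psi|^2w(f_*)=\Imm(D\Psi\,\overline\Psi)-\frac12\operatorname{grad}|\Psi|^2$. We have $D\Psi=-\Psi-\frac12\qj(\Psi_+-\Psi_-)$, so \eqref{cross} gives
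\[
\Imm(D\Psi\,\overline\Psi)=\qj\sinh x_2-\tfrac1{\sqrt2}(\qi-\qk)\sin\vartheta=\tfrac12\operatorname{grad}|\Psi|^2.\qedhere
\]
\end{proof}

Each model will come with a constant unit vector $\xi$ such that
\begin{equation}\label{equiv}
\partial_\xi f=\tfrac1{\sqrt2}f\qi.
\end{equation}
For the wall, $\xi=(e_1+e_3)/\sqrt2$. The quadratic form $Q_f$ is then positive definite on $\xi^\perp$. Indeed, its determinant there is $\sigma_2(M_f)+|M_f\xi|^2$, which equals $\frac12$ by \eqref{div} and \eqref{equiv}. Positivity is now clear for a helix. For the wall it follows by connectedness, since the wall is asymptotic to helices as $x_2\to\pm\infty$.

Positivity of $Q$ on $\xi^\perp$ implies that the operator
\begin{equation}\label{ell}
Z\longmapsto\big(\curl Z,\ \Div(QZ),\ \mathcal L_\xi Z\big)
\end{equation}
has injective symbol. To see this, let $Z\neq0$ lie in the kernel of the symbol at $\zeta\neq0$. The third component gives $\zeta\perp\xi$, the first gives $Z\parallel\zeta$, and the second then gives $\la Q\zeta,\zeta\ra=0$, which is false.

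\begin{lemma}\label{liouville}
Let $f$ be a helix or the wall. Let $Z\in C^{1,1/2}(\R^3)$ have finite norm and satisfy $\partial_\xi Z=0$ and $P_fZ=0$. Put $h=\la Z,\xi\ra$. For a helix, assume that $h$ has a zero. For the wall, assume that $h$ is $2\pi$-periodic in $\vartheta$ and vanishes on $\{\vartheta\in\pi\mathbb Z\}$ and on $\{x_2=0\}$. Then $Z=0$.
\end{lemma}

\begin{proof}
The field $Z$ is smooth, by the ellipticity of \eqref{ell}. Since $\xi\times\curl Z=\operatorname{grad}h$, the equation gives
\[
\operatorname{grad}h=-2\,\xi\times Q_fZ.
\]
As $Q_f$ is positive on $\xi^\perp$, this expresses $Z$ linearly in terms of $h$ and $\operatorname{grad}h$. So it suffices to prove $h=0$. Substituting this expression into the $\xi$-component of $P_fZ=0$ gives a scalar second order elliptic equation $\mathcal Dh=0$ on the plane $\xi^\perp$.

For a helix, $\mathcal D$ has constant coefficients. The field $Z=n$ is a solution, and $\la n,\xi\ra\neq0$ by \eqref{equiv}, so $\mathcal D$ has no term of order zero. By Liouville's theorem the bounded solution $h$ is constant, hence zero.

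For the wall, apply the previous case to limits of translates of $Z$. This shows that $h\to0$ uniformly as $|x_2|\to\infty$. Since $w(f)=0$ is translation invariant, $Z_0=M_f(e_3-e_1)$ solves $P_fZ_0=0$. By the symmetry of $M_f$, together with \eqref{equiv} and \eqref{cross},
\[
h_0:=\la Z_0,\xi\ra=\tfrac1{\sqrt2}\la\qk-\qi,f\qi f^{-1}\ra=\frac{\sqrt2\sinh x_2}{|\Psi|^2}.
\]
So $h/h_0$ extends smoothly across $x_2=0$, is periodic in $\vartheta$, and tends to $0$ as $|x_2|\to\infty$. If $h\neq0$, then after a change of sign this quotient attains a positive maximum $\lambda$. The solution $\lambda h_0-h$ has one sign on each of the half-planes $\pm x_2\geq0$. On one of them it has an interior zero, or a boundary zero with vanishing gradient. By the strong maximum principle or Hopf's lemma, it vanishes on that half-plane. This is impossible, since $h\to0$ and $|h_0|\to1/\sqrt2$ at infinity.
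\end{proof}

\subsection{The Approximate Solution}
Write $g=\cos\tau\,e^{\qi\alpha}+\sin\tau\,e^{\qi\beta}\qj$ with $0\leq\tau\leq\frac\pi2$, and put
\[
\delta=\beta-\alpha,\qquad r=e^{\qi\delta/2}e^{-\qj\tau/2},\qquad x=\Big(N\alpha-\frac\delta2,\ \frac{\tau-\pi/4}{\varepsilon},\ N\beta+\frac\delta2\Big).
\]
Under left translation, the unit vectors in the directions $\partial_\alpha,\partial_\tau,\partial_\beta$ become $r\qi r^{-1},r\qj r^{-1},r\qk r^{-1}$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\frac\pi3]$ and to $0$ on $[\frac{5\pi}{12},\frac\pi2]$. Define
\[
F_N=r\Big(\chi(\tau)\Psi_+(x)+\chi(\tfrac\pi2-\tau)\Psi_-(x)\Big),\qquad f_N=F_N/|F_N|.
\]
By \eqref{cross}, $F_N$ has no zeros. Moreover,
\begin{equation}\label{outer}
re^{\qi x_1}=\big(\cos\tfrac\tau2-\sin\tfrac\tau2\,e^{\qi\delta}\qj\big)e^{\qi N\alpha},\qquad
r\gamma e^{\qi x_3}=\big(\cos(\tfrac\tau2+\tfrac\pi4)e^{\qi\delta}-\sin(\tfrac\tau2+\tfrac\pi4)\qj\big)e^{\qi N\beta}
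\end{equation}
are well defined and smooth on $\{\tau<\frac\pi2\}$ and $\{\tau>0\}$ respectively. So $f_N$ is a smooth map $S^3\to S^3$. With $\theta_N=\pi/(N+1)$ and any $\theta\in\R$, substitution gives
\begin{equation}\label{sym}
\begin{aligned}
f_N(e^{\qi\theta}g)&=f_N(g)e^{\qi N\theta},&\qquad f_N(ge^{\qi\theta_N})&=-e^{-\qi\theta_N}f_N(g),\\
f_N(\qj g\qj^{-1})&=\qj f_N(g)\qj^{-1},&\qquad f_N(\qi^{-1}g\qk)&=\qk^{-1}f_N(g)\qi.
\end{aligned}
\end{equation}
The four isometries appearing here send $(\alpha,\beta,\tau)$ respectively to
\[
(\alpha+\theta,\beta+\theta,\tau),\quad(\alpha+\theta_N,\beta-\theta_N,\tau),\quad(-\alpha,-\beta,\tau),\quad(\beta,\alpha,\tfrac\pi2-\tau).
\]
Let $\Gamma_N$ be the group they generate. Each identity in \eqref{sym} has the form $f(agb)=b^{-1}f(g)c$. Hence, if $Z$ is a $\Gamma_N$-invariant vector field, then $e^Zf_N$ also satisfies \eqref{sym}, and $w(e^Zf_N)$ is $\Gamma_N$-invariant.

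Let $\xi=\varepsilon\,\qi g$, a unit field on $S_N$ for which $f_N$ satisfies \eqref{equiv}. The third isometry reverses $\xi$ and the others preserve it. So for invariant $Z$, the function $h=\la Z,\xi\ra$ depends only on $(\tau,\delta)$, is odd and $2\theta_N$-periodic in $\delta$, and is odd under $\tau\mapsto\frac\pi2-\tau$. Since $\vartheta=-(N+1)\delta$, this gives:
\begin{equation}\label{zeros}
h\text{ is $2\pi$-periodic in $\vartheta$ and vanishes on }\{\vartheta\in\pi\mathbb Z\}\text{ and on }\{x_2=0\}.
\end{equation}
In particular, every point of $S_N$ lies within distance $5$ of a zero of $h$.

\begin{lemma}\label{limits}
Let $N\to\infty$ and $g_N\in S_N$, and use the coordinates $y\mapsto g_N\exp(\varepsilon y)$. Along a subsequence, $\xi$ tends to a constant vector and $f_N$ converges in $C^\infty_{\mathrm{loc}}(\R^3)$. If $x_2(g_N)$ is bounded, the limit is the wall in the coordinates $x$, up to a constant rotation of the frame. If $|x_2(g_N)|\to\infty$, the limit is a helix.
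\end{lemma}

\begin{proof}
The frames $X_a$ converge to $\partial_a$, and smooth functions on $S^3$ which do not depend on $N$ subconverge to constants. In the first case $\tau\to\frac\pi4$, both cut-off factors equal $1$, and $r$ tends to a constant. The $dx_a$ converge to the orthonormal coframe dual to $re_ar^{-1}$. After reducing $x_1,x_3$ modulo $2\pi$, the limit is $rf_*(x)$.

In the second case we may assume $x_2(g_N)\to-\infty$, by \eqref{sym}. Relative to the first summand of $F_N$, the second is $O(e^{x_2})$ with all derivatives. By \eqref{outer}, $f_N$ is therefore asymptotic to $\phi e^{\qi N\alpha}$, where $\phi$ is smooth and independent of $N$. The gradient of $N\alpha$ on $S_N$ is $\kappa n$, with $n=r\qi r^{-1}=\phi\qi\phi^{-1}$ and $\kappa=1/(\sqrt2\cos\tau)$. So the limit is a helix.
\end{proof}

As the points $g_N$ are arbitrary, the lemma has three consequences. All derivatives of $M_{f_N}$ are bounded uniformly in $N$. The error $w(f_N)$ tends to zero in every $C^l(S_N)$. Finally, for large $N$ the quadratic form of $Q_{f_N}$ is uniformly positive on $\xi^\perp$.

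\subsection{Perturbation to an Exact Solution}
Let $\mathcal X_N$ be the space of $\Gamma_N$-invariant vector fields of class $C^{1,1/2}$ on $S_N$. Let $\mathcal Y_N$ be the space of invariant fields of class $C^{0,1/2}$ whose weak divergence is also of class $C^{0,1/2}$, with the sum of the two norms.

\begin{proposition}\label{inverse}
For large $N$, the operator $P_N=P_{f_N}\colon\mathcal X_N\to\mathcal Y_N$ is invertible, and its inverse is bounded uniformly in $N$.
\end{proposition}

\begin{proof}
By \eqref{lin}, $\Div P_NZ=2\Div((Q_{f_N}+\varepsilon)Z)$, and invariant fields satisfy $\mathcal L_\xi Z=0$. The interior Schauder estimate for \eqref{ell} on unit balls therefore gives
\begin{equation}\label{schauder}
\|Z\|_{\mathcal X_N}\leq C_0\big(\|P_NZ\|_{\mathcal Y_N}+\|Z\|_{C^0}\big),
\end{equation}
with $C_0$ independent of $N$.

We claim that the last term can be dropped for large $N$, after enlarging $C_0$. Otherwise there are $N\to\infty$, $Z_N\in\mathcal X_N$ and $g_N\in S_N$ with
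\[
\|Z_N\|_{C^0}=|Z_N(g_N)|=1,\qquad\|P_NZ_N\|_{\mathcal Y_N}\to0.
\]
By \eqref{schauder} and Lemma \ref{limits}, a subsequence converges in $C^1_{\mathrm{loc}}$ to a non-zero solution of $P_fZ=0$, where $f$ is a helix or the wall. By \eqref{zeros} it satisfies the hypotheses of Lemma \ref{liouville}, a contradiction.

For surjectivity, fix $N$ and choose $\mu>0$ such that $-\mu$ is not an eigenvalue of $\curl$. The Hodge decomposition shows that $\curl+\mu\colon\mathcal X_N\to\mathcal Y_N$ is invertible; here one uses that the gradient part of an element of $\mathcal Y_N$ is of class $C^{1,1/2}$. Every operator on the segment from $\curl+\mu$ to $P_N$ has a zeroth order term which is positive on $\xi^\perp$. So each satisfies an estimate \eqref{schauder} and is semi-Fredholm. Hence $P_N$ has index zero.
\end{proof}

\begin{theorem}\label{three}
For every large $N$, the round $S^3$ has a smooth generalized Killing spinor given by a map of degree $-N^2$, whose endomorphism $W$ has non-constant trace.
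\end{theorem}

\begin{proof}
By \eqref{div}, both $w(e^Zf_N)$ and its divergence are smooth functions of $Z$, the $X_aZ$, $M_{f_N}$ and $\varepsilon$. So $Z\mapsto w(e^Zf_N)$ is a smooth map $\mathcal X_N\to\mathcal Y_N$, whose second derivative is bounded on the unit ball uniformly in $N$. Its value at $0$ tends to zero. By Proposition \ref{inverse} and the contraction principle, for large $N$ it has a zero $Z_N$, and $\|Z_N\|_{\mathcal X_N}\to0$.

Put $f=e^{Z_N}f_N$. The field $Z_N$ solves the first order system
\[
w(f)=0,\qquad\sigma_2(M_f)+\varepsilon\tr M_f=0,\qquad\mathcal L_\xi Z_N=0.
\]
For large $N$ its linearization has injective symbol, being a small perturbation of \eqref{ell}. Schauder estimates for difference quotients now show that $f$ is smooth.

On the unit sphere, $\tr W=3+2\varepsilon^{-1}\tr M_f$. At any fixed point with $\tau<\frac\pi4$, the proof of Lemma \ref{limits} gives $\tr W/(2N)\to1/\cos\tau$. So $\tr W$ is not constant for large $N$.

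Finally, let $\eta_l$ and $\eta_r$ be the standard connection forms for left and right multiplication by $e^{\qi\theta}$. By \eqref{sym}, $f^*\eta_r-N\eta_l$ is basic for the left action. Hence
\[
\int f^*(\eta_r\wedge d\eta_r)=N^2\int\eta_l\wedge d\eta_l=-N^2\int\eta_r\wedge d\eta_r,
\]
so $f$ has degree $-N^2$.
\end{proof}

This completes the proof of the main theorem. By \cite{MSc}, a unit generalized Killing spinor $f$ on $S^3$ is equivalent to an orthonormal frame of divergence-free vector fields, and the graph of $g\mapsto f(g)^{-1}$ is Lagrangian in the nearly K\"ahler $S^3\times S^3$. That paper shows that the space of Lagrangian submanifolds has at least three components. Theorem \ref{three} gives infinitely many.

\begin{corollary}
The round $S^3$ has divergence-free orthonormal frames in infinitely many homotopy classes. The homogeneous nearly K\"ahler $S^3\times S^3$ contains embedded Lagrangian $3$-spheres in infinitely many homology classes.
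\end{corollary}

\end{document}
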